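\documentclass[twoside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PL}{\mathbf{P}_{\mathcal{L}}}
\newcommand{\EL}{\mathbf{E}_{\mathcal{L}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gs}{\gamma_{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak}

\begin{document}

\title{\bf A short proof of the critical barrier criterion for branching
random walk in a time-inhomogeneous random environment}
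\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We consider a supercritical branching random walk
whose reproduction law is resampled independently in each generation. Particles
of generation $n$ are killed above $\chi_n+an^{\alpha}$, where $\chi_n$ is a
centering determined by the environment. Lv and Hong showed that the transition
from extinction to survival occurs at $\alpha=\frac13$ and an explicit value
$a=a_c$, and they identified the rates of extinction. We give a short proof of
these results under the same assumptions. Extinction follows from a first moment
bound at the lower limit of a surviving path, and survival from the boundedness
of one martingale. We also prove the quenched small deviation estimate that both
arguments need. An elementary change of measure and Donsker's theorem take the
place of strong approximation.

\section{Introduction}

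\subsection{Description of the model}

A branching random walk in a time-inhomogeneous random environment (BRWre) is
sampled in two stages. One first draws the environment $\cL=(\cL_n)_{n\ge1}$, an
i.i.d.\ sequence of probability measures on
$\mathbb N\times\mathbb R\times\mathbb R\times\cdots$. One then runs a particle
system from a single particle $\phi$ at the origin. Each particle $u$ of
generation $n-1$ receives a vector $(N(u),\zeta_1(u),\zeta_2(u),\ldots)$ with law
$\cL_n$, and is replaced by $N(u)$ children, displaced from $u$ by
$\zeta_1(u),\ldots,\zeta_{N(u)}(u)$. Given $\cL$, these vectors are independent.
A constant environment gives the usual branching random walk (BRW).

We write $\PL,\EL$ for the quenched law and expectation, given $\cL$, and
$\bP,\bE$ for the annealed ones. A particle $u$ has generation $|u|$ and position
$V(u)$, and its ancestor in generation $i$ is $u_i$. An \emph{infinite path} is a
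sequence of particles $(u_i)_{i\ge0}$ in which $u_0=\phi$ and each $u_{i+1}$ is a
child of $u_i$.

\subsection{The barrier problem of BRW}

Given a function $\varphi$, delete every particle with $V(u)>\varphi(|u|)$,
together with its descendants. The barrier problem asks whether an infinite path
remains. Kesten \cite{K1978} studied it for branching Brownian motion.

For BRW, Biggins et al.\ \cite{BLSW1991} proved that the critical slope of a
linear barrier is the speed of the leftmost particle. Jaffuel \cite{J2012} added
a term $ai^{1/3}$ to the critical line, and found the critical value of $a$ and
the rate of extinction below it. A\"{\i}d\'ekon and Jaffuel \cite{AJ2011}
obtained the rate of extinction for the critical line itself, and Gantert, Hu and
Shi \cite{GHS2011} treated slopes just above the critical one. Mallein
\cite{M2017} considered more general curves. These last four papers rely on the
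small deviation theorem of Mogul'ski\u{\i} \cite{Mog1974}.

\subsection{The barrier problem of BRWre}

Mallein and Mi{\l}o\'s \cite{MM2019} showed that the leftmost particle of a BRWre
follows a random walk $\chi_n$ built from the environment, up to a logarithmic
term. Lv and Hong \cite{LH2022} solved the barrier problem for
$\chi_n+an^\alpha$. Their results are Theorems \ref{T1} and \ref{T2} below; see
\cite{Lv2023,LH2024} for subsequent work.

The proof in \cite{LH2022} starts from the quenched small deviation theorem of
\cite{LH2023}, which is obtained from two applications of Sakhanenko's strong
approximation and the Brownian moment estimates of \cite{Lv2019}. That theorem is
extended to allow a cutoff on the offspring numbers and a starting point on the
boundary. Survival is then proved by iterating a second moment estimate, as in
\cite{J2012}. Extinction is deduced from its rate, for which the reader is
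referred to the arguments of \cite{J2012,AJ2011}; these include the analysis of a
differential equation.

We replace this chain by three short arguments.
\begin{itemize}
\item \emph{Small deviations.} A bounded tilt of each step steers the associated
random walk to any point of a corridor. This single estimate gives both the
integrability and the uniformity in the endpoints that are needed to use
Donsker's theorem. No coupling is constructed.
\item \emph{Extinction.} On the scale $n^{1/3}$, a surviving path eventually
stays above any level below its own lower limit, and it approaches that limit
infinitely often. For $a<a_c$ the expected number of such approaches is finite.
No differential equation is involved.
\item \emph{Survival.} Conditioning the walk on one block of time after another
produces a martingale carried by the surviving particles. A one-step inequality
bounds it in $L^{1+\eta}$. We need no cutoff, no count of pairs of particles and
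no estimate started on the boundary.
\end{itemize}

Several ideas are borrowed. The division into blocks of diffusive length is
Mogul'ski\u{\i}'s. The splitting of the walk into its quenched mean and a centered
part comes from \cite{MM2018,LH2023}, and subadditive corridor costs appear in
\cite{DL2005,Lv2019}. Our tilt is a discrete analogue of the Cameron--Martin
shift. The corridors of width $bn^{1/3}$, the integral equation for the rate and
the first moment bound on the rate are taken from \cite{J2012}, where an upper
limit argument related to ours is applied to the differential equation. Lifting a
martingale from the walk to the tree is standard \cite{BK2004}, as are $L^p$
bounds for such martingales \cite{HH2009}. Harris and Roberts \cite{HR2012} used
martingales confined to tubes to prove survival for branching Brownian motion,
and theirs is the closest precedent we know for Lemma \ref{mart}. The initial
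descent in Section \ref{rates} is used in \cite{M2017,LH2022}.

\subsection{Structure of this paper}

Section 2 states the assumptions and the theorems. Section 3 contains the
many-to-one formula and the martingale. The small deviation estimate is proved in
Section 4. In Section 5 we prove the critical criterion and then the rates of
extinction.

\section{Basic assumptions and main results}

\subsection{Notation and assumptions}

For $n\ge1$ and $\theta\ge0$ put
\[
\kappa_n(\theta):=\log\EL\sum_{i=1}^{N(u)}e^{-\theta\zeta_i(u)},\qquad |u|=n-1 .
\]
As in \cite{LH2022}, the negative part of $\kappa_1(\theta)$ is always supposed
integrable, and $\kappa(\theta):=\bE\kappa_1(\theta)$. The conditions of that
paper are the following.

\medskip\noindent
Condition 1. \emph{We have $\kappa(0)>0$, and for some $0<\vt<\bar\theta$ we have
$\kappa(\bar\theta)<\infty$ and $\kappa(\vt)=\vt\kappa'(\vt)$.}

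\medskip\noindent
Condition 2. \emph{For some $\lambda_1>3$ and $\lambda_2>2$,}
\[
\bE|\kappa_1(\vt)-\vt\kappa_1'(\vt)|^{2\lambda_1}<\infty,\qquad
\bE\bigg[\Big(\EL\sum_{i=1}^{N(\phi)}|\zeta_i(\phi)+\kappa_1'(\vt)|^{\lambda_2}
e^{-\vt\zeta_i(\phi)-\kappa_1(\vt)}\Big)^{\lambda_1}\bigg]<\infty .
\]

\noindent
Condition 3. \emph{For some $\lambda_3>6$ and $\lambda_4>0$, the variables
$\kappa_1(\vt)$, $\kappa_1(\vt+\lambda_4)$ and
$\log^+\EL[N(\phi)^{1+\lambda_4}]$ belong to $L^{\lambda_3}(\bP)$.}

\medskip\noindent
Condition 4. \emph{For some $\lambda_5>2$ and $y_0<0$,}
\begin{equation}\label{c4}
\bE\bigg|\log\EL\sum_{i=1}^{N(\phi)}
\one_{\{\vt\zeta_i(\phi)+\kappa_1(\vt)\le y_0\}}\bigg|^{\lambda_5}<\infty .
\end{equation}

The critical value involves the function $\gamma$ of Lv
\cite[Theorem 2.1]{Lv2019}. If $B$ and $W$ are independent standard Brownian
motions started at $0$, then for each $\beta\in\mathbb R$ the limit
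\begin{equation}\label{gamma}
\gamma(\beta):=\lim_{t\to\infty}-\frac1t\log
\bP\Big(\sup_{s\le t}|B_s-\beta W_s|\le\tfrac12\,\Big|\,W\Big)
\end{equation}
exists almost surely and is a constant in $(0,\infty)$. This definition is all
that we take from \cite{Lv2019}. Set
\[
\sigma_A^2:=\bE\big[(\kappa_1(\vt)-\vt\kappa_1'(\vt))^2\big],\quad
\sigma_Q^2:=\vt^2\bE\kappa_1''(\vt),\quad
\gs:=\sigma_Q^2\,\gamma\Big(\frac{\sigma_A}{\sigma_Q}\Big),\quad
a_c:=\frac{3\sqrt[3]{6\gs}}{2\vt}.
\]
Lemma \ref{cond} will show that $\sigma_Q>0$.

\subsection{Main results}

Let $K_n:=\sum_{i=1}^n\kappa_i(\vt)$ and $\chi_n:=-K_n/\vt$. The barrier is
$\varphi_\cL(i):=\chi_i+ai^\alpha$ for $i\ge1$. Let $\mathcal S$ be the event that
some infinite path satisfies $V(u_i)\le\varphi_\cL(i)$ for all $i\ge1$, and let
\[
Y_n:=\sharp\{u:\ |u|=n,\ V(u_i)\le\varphi_\cL(i)\text{ for }1\le i\le n\}.
\]
Each assertion in the next two theorems holds $\bP$-almost surely.

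\begin{thm}[critical criterion]\label{T1}
Under Conditions 1--4, $\PL(\mathcal S)>0$ in the cases
\[
\text{\rm(1a)}\ \ \alpha>\tfrac13,\ a>0;\qquad\qquad
\text{\rm(1b)}\ \ \alpha=\tfrac13,\ a>a_c .
\]
Under Conditions 1--2, $\PL(\mathcal S)=0$ in the cases
\[
\text{\rm(1c)}\ \ \alpha=\tfrac13,\ a<a_c;\qquad\qquad
\text{\rm(1d)}\ \ \alpha<\tfrac13,\ a\in\mathbb R .
\]
\end{thm}

\begin{thm}[extinction rate]\label{T2}
Assume Conditions 1--3, and \eqref{c4} for some $\lambda_5\ge1$ and $y_0<0$.

{\rm(2a)} If $\alpha=\frac13$ and $0<a<a_c$, then
$n^{-1/3}\log\PL(Y_n>0)\to-q(0)$. Here $q$ is the unique continuous function on
$[0,1]$ with $q(0)>0$, $q(1)=0$, $\int_0^1q(s)^{-2}ds<\infty$ and
\[
q(t)=q(0)+\vt at^{1/3}-\gs\int_0^tq(s)^{-2}\,ds,\qquad 0\le t\le1 .
\]

{\rm(2b)} If $0<\alpha<\frac13$ and $a\ge0$, then
$n^{-1/3}\log\PL(Y_n>0)\to-\sqrt[3]{3\gs}$.

{\rm(2c)} Let $b>0$, and let $x_b$ be the positive root of
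$3\gs x^{-2}-x=3\vt b$. Then
\[
\lim_{n\to\infty}n^{-1/3}\log
\PL\big(\exists\,|u|=n:\ V(u_i)\le\chi_i+bn^{-2/3}i\text{ for all }i\le n\big)
\]
exists and lies in $[-\sqrt{\gs/(\vt b)},\,-x_b]$.

{\rm(2d)} Let $\alpha=\frac13$ and $a>a_c$, and let $b_2$ be the largest root $b$
of $\vt a=\vt b+3\gs(\vt b)^{-2}$. For every $\ve>0$ and every integer $M\ge2$,
\[
\PL\Big(\liminf_{k\to\infty}M^{-k/3}\log Y_{M^k}>\vt b_2-\ve\Big)>0 .
\]
\end{thm}

\begin{remark}
Our $q$ is the function $\vt\tilde q$ of \cite{LH2022}. In that paper (2c) is
stated as bounds on the upper and lower limits, and (2d) is stated under
Condition 4 for a sufficiently large $M$. The proofs below remain valid with
$\lambda_2=2$, $\lambda_3=3$ and $\lambda_5=1$. As in \cite{LH2022}, the case
$\alpha=\frac13$, $a=a_c$ is not decided.
\end{remark}

\section{The many-to-one formula and a martingale}

\subsection{The associated random walk}

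We measure positions by $U(u):=\vt V(u)+K_{|u|}$, so that the barrier becomes
$\vt ai^\alpha$. The critical coefficient becomes
\begin{equation}\label{Ac}
A_c:=\vt a_c=\min_{b>0}\Big(b+\frac{3\gs}{b^2}\Big).
\end{equation}
For a particle $u$, let $\Xi(u):=\sum_{u'}e^{-(U(u')-U(u))}$, the sum being over
its children. By the definition of $\kappa_i$, $\Xi(u)$ has quenched mean $1$. We
may therefore take variables $X_1,X_2,\ldots$, independent under $\PL$, with
\[
\EL F(X_i)=\EL\sum_{u'}e^{-(U(u')-U(u))}F\big(U(u')-U(u)\big),\qquad |u|=i-1,
\]
for measurable $F\ge0$. The \emph{associated walk} $T$ has steps
$T_i-T_{i-1}=X_i$. Under $\PL^{s,x}$ the walk and the particle system start at
time $s$ from position $x$. Induction on $n$ gives the many-to-one formula (see
\cite{KP1976,M2015}):
\begin{equation}\label{mto}
\EL^{s,x}\sum_{|u|=n}e^{x-U(u)}F\big(U(u_s),\ldots,U(u_n)\big)
=\EL^{s,x}F(T_s,\ldots,T_n).
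\end{equation}

The quenched mean and variance of $X_i$ are
$m_i:=\kappa_i(\vt)-\vt\kappa_i'(\vt)$ and $v_i:=\vt^2\kappa_i''(\vt)$. Thus
$\sigma_A^2=\bE m_1^2$ and $\sigma_Q^2=\bE v_1$. Let $\pi_i$ be the quenched
probability that a particle $u$ of generation $i-1$ has a child $u'$ with
$U(u')-U(u)\le y_0$. The four conditions enter only through the following lemma.

\begin{lem}\label{cond}
Assume Conditions 1--2.

{\rm(i)} We have $\bE m_1=0$, $\bE|m_1|^{2\lambda_1}+\bE v_1^{\lambda_1}<\infty$
and $\sigma_Q>0$.

{\rm(ii)} Under Condition 3 there is $\eta\in(0,1]$ such that
$\Lambda_i:=\EL[\Xi(u)^{1+\eta}]$, $|u|=i-1$, satisfies
$\bE|\log\Lambda_1|^3<\infty$. In particular,
$\log(\Lambda_1+\cdots+\Lambda_n)=o(n^{1/3})$ almost surely.

{\rm(iii)} If in addition \eqref{c4} holds with $\lambda_5\ge1$, then
$\bE|\log\pi_1|<\infty$.
\end{lem}

\pf{Proof of Lemma \ref{cond}}
(i) The moment bounds follow from Condition 2 and Jensen's inequality. Since
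$\kappa_1$ is convex, monotone convergence of difference quotients gives
$\bE\kappa_1'(\vt)=\kappa'(\vt)$, and so $\bE m_1=0$. If $\sigma_Q=0$, then
$X_1=m_1$ and $\EL N(\phi)=\EL e^{X_1}=e^{m_1}$. This gives $\kappa(0)=0$, contrary
to Condition 1.

(ii) Let $s:=1+\lambda_4/\vt$ and
$\Theta:=N(\phi)^{1+\lambda_4}+\sum_{|u|=1}e^{-sU(u)}$, which is either $0$ or at
least $1$. By H\"older's inequality,
\[
\Xi(\phi)\le N(\phi)^{1-1/s}\Big(\sum_{|u|=1}e^{-sU(u)}\Big)^{1/s}\le\Theta^\beta,
\qquad \beta:=\frac{1-1/s}{1+\lambda_4}+\frac1s<1 .
\]
Choose $\eta\in(0,1]$ with $\beta(1+\eta)\le1$. Then
\[
1\le\Lambda_1\le\EL\Theta
=\EL[N(\phi)^{1+\lambda_4}]+e^{\kappa_1(\vt+\lambda_4)-s\kappa_1(\vt)},
\]
and Condition 3 gives the moment bound. The last assertion follows from the
Borel--Cantelli lemma.

(iii) The number $N'$ of children $u$ of $\phi$ with $U(u)\le y_0$ is at most
$\Xi(\phi)$. H\"older's inequality gives
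$(\EL N')^{1+\eta}\le\Lambda_1\pi_1^{\eta}$. Now take logarithms. \qed

\subsection{Particles in a sequence of corridors}

For compact intervals $G,H,H'$ and integers $s<t$, define
\begin{align*}
p^+(s,t;G)&:=\sup_{x\in G}\PL^{s,x}(T_i\in G\text{ for }s\le i\le t),\\
p^-(s,t;G,H,H')&:=\inf_{x\in H}
\PL^{s,x}(T_i\in G\text{ for }s\le i\le t,\ T_t\in H').
\end{align*}
In this subsection we fix the environment, a finite or infinite sequence of times
$t_0<t_1<\cdots$, and compact intervals $G_k,H_k$. We call $[t_k,t_{k+1}]$
\emph{block} $k$.

Consider the event that some line of descent stays in $G_j$ during block $j$ for
every $j<k$, and visits $(-\infty,z]$ during block $k$. Sum \eqref{mto} over the
time of the visit and use the Markov property. This shows that the event has
quenched probability at most
\begin{equation}\label{first}
(t_{k+1}+1)\,e^{z}\prod_{j<k}p^+(t_j,t_{j+1};G_j).
\end{equation}
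All our upper bounds come from \eqref{first}, and all lower bounds from the next
lemma. Let
\[
E_k:=\{T_i\in G_k\text{ for }t_k\le i\le t_{k+1},\ T_{t_{k+1}}\in H_{k+1}\},
\]
and let $\cN_k$ count the particles of generation $t_k$ whose ancestral
trajectory belongs to $E_0\cap\cdots\cap E_{k-1}$.

\begin{lem}\label{mart}
Suppose that $p_k:=p^-(t_k,t_{k+1};G_k,H_k,H_{k+1})>0$ for all $k$, and let
$x_0\in H_0$. Under $\PL^{t_0,x_0}$ there is a nonnegative martingale $Z$ of mean
$1$ such that, for every $J\ge1$,
\begin{align}
Z_{t_J}&\le\frac{e^{x_0-\min H_J}}{p_0\cdots p_{J-1}}\,\cN_J,\label{count}\\
\EL^{t_0,x_0}Z_{t_J}^{1+\eta}&\le1+\sum_{k<J}\frac1{p_k^{1+\eta}}
\Big(\frac{e^{x_0-\min G_k}}{p_0\cdots p_{k-1}}\Big)^{\eta}
\sum_{t_k<i\le t_{k+1}}\Lambda_i .\label{moment}
\end{align}
\end{lem}

\pf{Proof of Lemma \ref{mart}}
Define functions $\rho_i$ of $(T_{t_0},\ldots,T_i)$ by $\rho_{t_0}:=1$ and
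\[
\rho_i:=\rho_{t_k}\,
\frac{\PL(E_k\mid T_{t_k},\ldots,T_i)}{\PL(E_k\mid T_{t_k})},
\qquad t_k<i\le t_{k+1}.
\]
The conditional probabilities are obtained by integrating out the later steps,
and $\rho_i:=0$ if $\rho_{t_k}=0$. If $\rho_{t_k}>0$, then $T_{t_k}\in H_k$ and the
denominator is at least $p_k$. Hence $\rho$ is a martingale for the walk, and for
$t_k\le i<t_{k+1}$,
\begin{equation}\label{rho}
\rho_{t_k}\le\frac{\one_{E_0\cap\cdots\cap E_{k-1}}}{p_0\cdots p_{k-1}},\qquad
\rho_{i+1}\le\frac{\rho_{t_k}}{p_k}\,\one_{\{T_i\in G_k\}} .
\end{equation}
Write $\rho_i(u)$ for the value of $\rho_i$ on the ancestral trajectory of $u$, and
set
\[
Z_i:=\sum_{|u|=i}e^{x_0-U(u)}\rho_i(u).
\]
By the definition of the law of $X_{i+1}$, this is a martingale for the natural
filtration $(\mathcal F_i)$ of the particle system. The first bound in
\eqref{rho} gives \eqref{count}.

For finitely many independent variables $\Delta_j\ge0$, subadditivity and
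concavity of $x\mapsto x^\eta$ give
\[
\mathbb E\Big(\sum_j\Delta_j\Big)^{1+\eta}
\le\sum_j\mathbb E\Big[\Delta_j\Big(\Delta_j^\eta
+\Big(\sum_{l\ne j}\Delta_l\Big)^{\eta}\Big)\Big]
\le\sum_j\mathbb E\Delta_j^{1+\eta}+\Big(\sum_j\mathbb E\Delta_j\Big)^{1+\eta}.
\]
Let $t_k\le i<t_{k+1}$. For $|u|=i$, let $\Delta(u)$ be the contribution of the
children of $u$ to $Z_{i+1}$. Applying the inequality conditionally on
$\mathcal F_i$, we get
\[
\EL^{t_0,x_0}Z_{i+1}^{1+\eta}\le\EL^{t_0,x_0}Z_i^{1+\eta}
+\EL^{t_0,x_0}\sum_{|u|=i}\Delta(u)^{1+\eta}.
\]
By \eqref{rho},
$\Delta(u)\le p_k^{-1}e^{x_0-U(u)}\rho_{t_k}(u)\one_{\{U(u)\in G_k\}}\Xi(u)$, and
therefore
\[
\Delta(u)^{1+\eta}\le\frac1{p_k^{1+\eta}}
\Big(\frac{e^{x_0-\min G_k}}{p_0\cdots p_{k-1}}\Big)^{\eta}\,
e^{x_0-U(u)}\rho_{t_k}(u)\,\Xi(u)^{1+\eta}.
\]
Given $\mathcal F_i$, the last factor has mean $\Lambda_{i+1}$. By \eqref{mto},
$\sum_{|u|=i}e^{x_0-U(u)}\rho_{t_k}(u)$ has mean $1$. Summing over $i$ proves
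\eqref{moment}. \qed

\section{The small deviation estimate for the associated walk}

Conditions 1--2 are assumed throughout this section. We need only corridors with
constant walls, along scales that grow geometrically. The following statement is
a variant of the theorem of \cite{LH2023}, and we prove it directly.

\begin{thm}\label{SD}
Let $G,H,H'$ be compact intervals of positive length, with $H$ in the interior of
$G$ and $H'\subset G$. Let the numbers $w_k>0$ and the integers $s_k,t_k\ge0$ be
deterministic, with $\liminf w_{k+1}/w_k>1$ and $t_k-s_k\sim\tau w_k^3$ for some
$\tau>0$. Then, $\bP$-almost surely,
\[
\lim_{k\to\infty}\frac{\log p^+(s_k,t_k;w_kG)}{w_k}
=\lim_{k\to\infty}\frac{\log p^-(s_k,t_k;w_kG,w_kH,w_kH')}{w_k}
=-\frac{\gs\tau}{|G|^2},
\]
where $|G|$ is the length of $G$.
\end{thm}

We use three classical facts about the partial sums $\Sigma_n$ of independent
centered variables $\xi_i$.
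\begin{itemize}
\item[(F1)] If the $\xi_i$ are identically distributed and in $L^p$, $p\ge2$,
then $\mathbb E\max_{i\le n}|\Sigma_i|^p=O(n^{p/2})$ (the inequalities of Doob and
Marcinkiewicz--Zygmund).
\item[(F2)] For $1\le r\le2$,
$\mathbb E|\Sigma_n|^r\le2\sum_{i\le n}\mathbb E|\xi_i|^r$ (von Bahr and Esseen
\cite{BE1965}).
\item[(F3)] If $\mathbb E\Sigma_n^2/n\to\sigma^2$ and Lindeberg's condition holds,
then the linear interpolation of $i/n\mapsto\Sigma_i/\sqrt n$ converges in law in
$\mathcal C[0,1]$ to $\sigma B$ (Donsker's theorem, in the form of Prokhorov
\cite{P1956}).
\end{itemize}

\subsection{The cost of a block of diffusive length}

Fix $\delta\in(0,\frac14)$, and fix $r\in(1,2]$ with $2r<\lambda_1-1$. For a scale
$w\ge1$, define the costs
\begin{align*}
C(s,t)&:=-\log\inf_{|x|,|y|\le(1-\delta)w}
\PL^{s,x}\big(|T_i|\le w\text{ for }s\le i\le t,\ |T_t-y|\le\delta w\big),\\
C_*(s,t)&:=-\log p^+(s,t;[-w,w]).
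\end{align*}
They are functions of $\cL_{s+1},\ldots,\cL_t$,\footnote{The probabilities are
jointly upper semicontinuous in $x$, $y$ and the laws of the steps, so these
extrema are measurable. The same applies to $p^-$.} and $0\le C_*\le C$. By the
Markov property, $C$ is subadditive over adjacent time intervals (aim at $y=0$ at
the intermediate time), and $C_*$ is superadditive. The letter $c$ denotes
constants that depend only on $\delta$, $r$ and the law of the environment.

\begin{lem}\label{steer}
For all $w\ge1$ and all integers $t\ge w^2$, we have
$\|C(0,t)\wedge w\|_{L^r(\bP)}\le ct/w^2$.
\end{lem}

\begin{lem}\label{mean}
Let $\gamma_\pm:=\frac14\gs(1\mp2\delta)^{-2}$. For every $\ve>0$ there is $D>2$
such that, whenever $w\to\infty$ and $t/w^2\to D$,
\[
\liminf\bE[C_*(0,t)\wedge w]\ge D(\gamma_--\ve),\qquad
\limsup\bE[C(0,t)\wedge w]\le D(\gamma_++\ve).
\]
\end{lem}

\subsection{The proofs of Lemmas \ref{steer}--\ref{mean} and Theorem \ref{SD}}

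Write $\bar T_i:=m_1+\cdots+m_i$.

\pf{Proof of Lemma \ref{steer}}
\emph{Step 1: steering the walk.} Let $d_i:=\EL(X_i-m_i)^+\le\sqrt{v_i}$ and
$d:=\bE d_1$. We have $d>0$ because $\sigma_Q>0$. Let $\ell\ge4w/d$ be an integer,
and suppose that the environment satisfies
\begin{equation}\label{good}
\max_{i\le\ell}|\bar T_i|\le\frac{\delta w}3,\qquad
\sum_{i\le\ell}v_i\le\frac{\delta^2w^2}{36},\qquad
\sum_{i\le\ell}d_i\ge\frac{d\ell}2 .
\end{equation}
By Markov's inequality and Lemma \ref{cond}(i), each of the first two conditions
fails with probability at most $c(\ell/w^2)^{\lambda_1}$; we use (F1) for the
first and Minkowski's inequality for the second. By (F1), the third fails with
probability at most $c\ell^{-\lambda_1}$. This is again at most
$c(\ell/w^2)^{\lambda_1}$, since $\ell\ge4w/d$.

Given $|x|,|y|\le(1-\delta)w$, put
\[
\theta:=\frac{y-x-\bar T_\ell}{d_1+\cdots+d_\ell},\qquad\text{so that}\qquad
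|\theta|\le\frac{4w}{d\ell}\le1 .
\]
Let $\mathbf Q$ have density
$\prod_{i\le\ell}\big(1+\theta[\one_{\{X_i>m_i\}}-\PL(X_i>m_i)]\big)$ with respect
to $\PL^{0,x}$. Each factor lies in $[0,2]$, has mean $1$, and has second moment
at most $1+\theta^2$. Under $\mathbf Q$ the steps are still independent, and $X_i$
has mean $m_i+\theta d_i$ and variance at most $2v_i$. Thus the $\mathbf Q$-mean
of $T_i$ is
\[
x+\bar T_i+\frac{d_1+\cdots+d_i}{d_1+\cdots+d_\ell}\,(y-x-\bar T_\ell).
\]
It stays within $2\delta w/3$ of the segment between $x$ and $y$, and it equals
$y$ when $i=\ell$. By Kolmogorov's inequality and \eqref{good}, with
$\mathbf Q$-probability at least $\frac12$ the walk stays within $\delta w/3$ of
this mean up to time $\ell$. Hence the event
$E:=\{\max_{i\le\ell}|T_i|\le w,\ |T_\ell-y|\le\delta w\}$ has
$\mathbf Q(E)\ge\frac12$. The Cauchy--Schwarz inequality gives
$\frac14\le\PL^{0,x}(E)\,e^{\theta^2\ell}$. We have shown that
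\begin{equation}\label{tail}
\bP\Big(C(0,\ell)>\log4+\frac{16w^2}{d^2\ell}\Big)
\le c\Big(\frac{\ell}{w^2}\Big)^{\lambda_1},\qquad \ell\ge\frac{4w}d .
\end{equation}

\emph{Step 2: subdivision.} The lemma is trivial for bounded $w$, so let $w$ be
large. Suppose first that $w^2\le t\le4w^2$. For an integer $1\le j\le\sqrt w$, cut
$[0,t]$ into $j$ pieces with lengths between $w^2/(2j)$ and $8w^2/j$. Then
\eqref{tail} applies to every piece. With $c_1:=\log4+32/d^2$, subadditivity gives
\[
\bP\big(C(0,t)>c_1j^2\big)\le cj^{1-\lambda_1}.
\]
Consequently $\bP(C(0,t)>z)\le cz^{-(\lambda_1-1)/2}$ for $c_1\le z\le w$. Since
$r<(\lambda_1-1)/2$, we obtain $\|C(0,t)\wedge w\|_{L^r}\le c$. For general $t$,
cut $[0,t]$ into at most $t/w^2$ pieces with lengths in $[w^2,4w^2]$, and use
subadditivity and Minkowski's inequality. \qed

\pf{Proof of Lemma \ref{mean}}
For $b>0$ let $F_b(s,t):=-\log\PL^{s,0}(|T_i|\le bw\text{ for }s\le i\le t)$. We
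first show that, as $w\to\infty$ and $t/w^2\to D>0$,
\begin{equation}\label{donsker}
F_b(0,t)\longrightarrow
-\log\bP\Big(\sup_{s\le D}|\sigma_QB_s+\sigma_AW_s|\le b\,\Big|\,W\Big)
\qquad\text{in law}.
\end{equation}
Multiply time by $D/t$ and space by $1/w$, and interpolate linearly. Let $g_w$ be
the rescaled path of $\bar T$, and let $\nu_w$ be the quenched law of the rescaled
path of $T-\bar T$. By (F3), $g_w$ converges in law to $\sigma_AW$.

Apply the strong law of large numbers to $v_i$ and, for each integer $j$, to
$\EL[(X_i-m_i)^2;|X_i-m_i|>j]$. It shows that in almost every environment the
variables $X_i-m_i$ satisfy the hypotheses of (F3). So $\nu_w$ converges almost
surely to the law $\nu$ of $\sigma_QB$. Since $\nu$ is deterministic,
$(\nu_w,g_w)$ converges in law to $(\nu,\sigma_AW)$.

Now $e^{-F_b(0,t)}=\nu_w\{z:\|z+g_w\|_\infty\le b\}$. This function of the pair is
continuous at $(\nu,g)$ whenever $\nu\{z:\|z+g\|_\infty=b\}=0$. By Fubini's theorem
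that holds almost surely for $g=\sigma_AW$, because the supremum norm of the
Brownian motion $\sigma_QB+\sigma_AW$ has no atoms. The continuous mapping theorem
proves \eqref{donsker}. By \eqref{gamma} and Brownian scaling, the right side of
\eqref{donsker} divided by $D$ tends in probability to $\gs/(4b^2)$ as
$D\to\infty$.

With $\ell:=\lceil w^2\rceil$ and $t>2\ell$, the Markov property gives
\begin{align}
C(0,t)&\le C(0,\ell)+F_{1-2\delta}(\ell,t-\ell)+C(t-\ell,t),\label{cmp1}\\
F_{1+2\delta}(0,\ell+t)&\le C(0,\ell)+C_*(\ell,\ell+t).\label{cmp2}
\end{align}
For \eqref{cmp1}, steer to within $\delta w$ of $0$, stay within $(1-2\delta)w$ of
the point reached, and then steer to the target. For \eqref{cmp2}, take any
$x\in[-w,w]$ and aim at $(1-\delta)x$, arriving within $2\delta w$ of $x$. Steps
that would keep a walk started at $x$ inside $[-w,w]$ then keep our walk within
$(1+2\delta)w$ of $0$.

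Let first $w\to\infty$ and then $D\to\infty$. By Lemma \ref{steer}, the costs of
the intervals of length $\ell$, divided by $D$, tend to $0$ in probability. Hence
\eqref{donsker}--\eqref{cmp2} and stationarity give
\[
\bP\big(C_*(0,t)<D(\gamma_--\ve/2)\big)\to0,\qquad
\bP\big(C(0,t)>D(\gamma_++\ve/2)\big)\to0 .
\]
The first limit gives the first assertion, since $C_*\ge0$. The second limit gives
the second assertion by H\"older's inequality, since Lemma \ref{steer} bounds
$(C(0,t)\wedge w)/D$ in $L^r$ uniformly in $D$. \qed

\pf{Proof of Theorem \ref{SD}}
After a translation and a rescaling of $w_k$ and $\tau$, we may take $G=[-1,1]$.
Write $w=w_k$. For small $\delta$, the two probabilities in the theorem satisfy
\[
C_*(s_k,t_k)=-\log p^+\le-\log p^-\le C(s_k,t_k).
\]
Given $\ve>0$, take $D$ from Lemma \ref{mean}. Cut $[s_k,t_k]$ into
$\lfloor(t_k-s_k)/(Dw^2)\rfloor\sim\tau w/D$ pieces whose lengths differ by at most
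$1$. These lengths are asymptotic to $Dw^2$, and costs of different pieces are
independent.

By Lemma \ref{steer} and Markov's inequality, the probability that some piece has
$C>w$ is $O(w^{1-r})$. By the same lemma and (F2), the sum of $C\wedge w$ over the
pieces differs from its mean by more than $\ve w$ with probability $O(w^{1-r})$.
The same is true of $C_*\wedge w$. Since $\sum_kw_k^{1-r}<\infty$, almost surely
none of these events occurs for large $k$. Superadditivity, subadditivity and
Lemma \ref{mean} now give
\[
\tau(\gamma_--\ve)-\ve\le\liminf_{k\to\infty}\frac{C_*(s_k,t_k)}{w_k}
\le\limsup_{k\to\infty}\frac{C(s_k,t_k)}{w_k}\le\tau(\gamma_++\ve)+\ve .
\]
Let $\ve$ and $\delta$ tend to $0$. \qed

\section{Proofs of the theorems}

Each proof below uses Theorem \ref{SD} for countably many choices of the
parameters. We fix an environment outside all the corresponding null sets and
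those arising from Lemma \ref{cond}.

\subsection{The critical criterion}

Let $R>1$ and $t_k:=\lceil R^{3k}\rceil$. Apply Theorem \ref{SD} on the blocks
$[t_k,t_{k+1}]$, with $w_k=R^k$, $\tau=R^3-1$ and an interval $G$ of length $b$. If
$p_k$ denotes either of the two probabilities, then for each sufficiently large
$k_0$, as $k\to\infty$,
\begin{equation}\label{geo}
\log p_k\sim-\frac{\gs(R^3-1)}{b^2}R^k,\qquad
\log(p_{k_0}\cdots p_{k-1})\sim-\frac{\gs(R^2+R+1)}{b^2}R^k .
\end{equation}
We use \eqref{first} and Lemma \ref{mart} with the blocks numbered from $k_0$.

\pf{Proof of Theorem \ref{T1} (1c) and (1d)}
In both cases there is $A\in(0,A_c)$ with $\vt ai^\alpha\le Ai^{1/3}$ for large
$i$. Choose $R>1$ and $A'$ with $AR<A'<A_c$, and put $\ve:=(A_c-A')/2$.

The nonnegative martingale $\sum_{|u|=n}e^{-U(u)}$ converges, so
$\inf_uU(u)>-\infty$ almost surely. Hence every surviving infinite path has
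\[
\beta:=\liminf_{k\to\infty}\ R^{-k}\min_{t_k\le i\le t_{k+1}}U(u_i)\in[0,A'] .
\]
Take a rational $x\in(\beta-\ve,\beta)$. For any sufficiently large $k_0$, the path
stays in $R^k[x,A']$ during block $k$ for every $k\ge k_0$. Moreover, for
infinitely many $k$ it visits $(-\infty,(x+\ve)R^k]$ during block $k$.

It suffices to exclude this behavior for each fixed rational $x<A'$ and each
large $k_0$. Put $b:=A'-x$. By \eqref{first} and \eqref{geo}, the probability that
some line of descent stays in these corridors during blocks $k_0,\ldots,k-1$ and
makes such a visit during block $k$ is at most
\[
\exp\Big\{\Big(x+\ve-\frac{3\gs}{b^2}+o(1)\Big)R^k\Big\}.
\]
By \eqref{Ac},
\[
x+\ve-\frac{3\gs}{b^2}=A'+\ve-\Big(b+\frac{3\gs}{b^2}\Big)\le-\ve .
\]
The probabilities are therefore summable, and the Borel--Cantelli lemma gives
$\PL(\mathcal S)=0$. \qed

\pf{Proof of Theorem \ref{T1} (1a), (1b) and Theorem \ref{T2} (2d)}
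Take $A:=\vt a$ if $\alpha=\frac13$, and any $A>A_c$ if $\alpha>\frac13$. The
barrier $\vt ai^\alpha$ is positive, and it is at least $Ai^{1/3}$ for large $i$.
By \eqref{Ac} there is $b>0$ with $b+3\gs/b^2<A$. Fix $\ve\in(0,b/2)$ and an integer
$M\ge2$. Let $R:=M^{1/(3l)}$, where the integer $l$ is so large that
$R(A-\ve)\le A$ and
\begin{equation}\label{choice}
\frac{\gs(R^2+R+1)}{b^2}+\frac{1+\eta}{\eta}\cdot\frac{\gs(R^3-1)}{b^2}<A-b .
\end{equation}
Put $G:=[A-b,A]$ and $H:=[A-2\ve,A-\ve]$. Then $H':=RH$ is contained in $G$, so
\eqref{geo} holds for the numbers $p_k$ of Lemma \ref{mart} with $G_k:=R^kG$ and
$H_k:=R^kH$. Choose $k_0$ so large that, for every $k\ge k_0$, we have $p_k>0$ and
$G_k$ lies below the barrier throughout block $k$.

Start the system at time $t_{k_0}$ from a point $x_0\in H_{k_0}$. By \eqref{geo},
\eqref{choice} and Lemma \ref{cond}(ii), there is $c'>0$ such that the $k$th term
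in \eqref{moment} is at most $e^{-c'R^k}$ for large $k$. So the martingale
$Z_{t_k}$ is bounded in $L^{1+\eta}$. Its limit has mean $1$, and is thus positive
with positive probability. On that event, \eqref{count} and \eqref{choice} give
\begin{equation}\label{growth}
\liminf_{k\to\infty}R^{-k}\log\cN_k\ge A-2\ve-\frac{\gs(R^2+R+1)}{b^2}>b-2\ve>0 .
\end{equation}

Return to the system started at time $0$. Since every $\pi_i$ is positive, with
positive probability some particle of generation $t_{k_0}$ has its whole ancestral
trajectory in $(-\infty,0]$. Its descendants form a copy of the system just
studied, shifted downwards because $x_0>0$. A downward shift keeps them below the
barrier. Hence, with positive probability, \eqref{growth} holds with $Y_{t_k}$ in
place of $\cN_k$.

On this event the tree of surviving particles is infinite and locally finite, so
it contains an infinite path. This proves (1a) and (1b), and completes the proof
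of Theorem \ref{T1}. For (2d), note that $t_{lk}=M^k$ and $R^{lk}=M^{k/3}$, and that
$b-2\ve$ can be taken arbitrarily close to $\vt b_2$. \qed

\subsection{The extinction rate}\label{rates}

The remaining parts of Theorem \ref{T2} are instances of one proposition.

\begin{prop}\label{rate}
Make the assumptions of Theorem \ref{T2}. Let $h,q$ be continuous on $[0,1]$, with
$h(0)=0$, $q>0$ on $[0,1)$, $q(1)=0$ and
\begin{equation}\label{ie}
q(t)=q(0)+h(t)-\gs\int_0^tq(s)^{-2}\,ds .
\end{equation}
Let $\psi_n\ge0$ satisfy $\max_{0\le i\le n}|n^{-1/3}\psi_n(i)-h(i/n)|\to0$, and
suppose that
\[
P_n:=\PL\big(\exists\,|u|=n:\ U(u_i)\le\psi_n(i)\text{ for all }i\le n\big)
\]
is nonincreasing in $n$. Then $n^{-1/3}\log P_n\to-q(0)$, $\bP$-almost surely.
\end{prop}

\pf{Proof of Proposition \ref{rate}}
By monotonicity, it is enough to prove convergence along $n=\lceil R^{3j}\rceil$
for each rational $R>1$. Along such a sequence Theorem \ref{SD} applies with
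$w:=n^{1/3}$.

Let $f:=h-q$, so that $f(t)+q(0)=\gs\int_0^tq(s)^{-2}ds$. Fix $\ve>0$. Choose an
integer $J$ such that $f$ and $h$ vary by at most $\ve$ on intervals of length
$2/J$. Put $f_k:=f(k/J)$, $h_k:=h(k/J)$ and
\[
t_k:=\Big\lfloor\frac{kn}J\Big\rfloor,\quad G_k:=[f_k-2\ve,h_k+2\ve],\quad
H_k:=[h_k-\ve,h_k],\quad c_k:=\frac{\gs}{J|G_k|^2}.
\]
The interval $H_k$ lies in the interior of $G_k$, and $H_{k+1}\subset G_k$. So on
block $k$, both probabilities of Theorem \ref{SD} equal $e^{-(c_k+o(1))w}$. For
large $n$ we also have $|\psi_n(i)/w-h_k|\le2\ve$ throughout block $k$. Since
$q(s)\le|G_k|\le q(s)+6\ve$ for $s\in[\frac kJ,\frac{k+1}J]$,
\begin{equation}\label{riemann}
c_k\le f_{k+1}-f_k\le\ve,\qquad
0\le f_k+q(0)-\sum_{j<k}c_j\le\omega(\ve),
\end{equation}
where $\omega(\ve):=\gs\int_0^1[q(s)^{-2}-(q(s)+6\ve)^{-2}]\,ds$ tends to $0$ with
$\ve$.

\emph{Upper bound.} Consider a line of descent that survives to time $n$. Let $k$
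be the first block during which it visits $(-\infty,(f_k+2\ve)w]$. Such a block
exists for large $n$, because $h(1)=f(1)\le f_{J-1}+\ve$. During each block $j<k$
the line stays in $wG_j$. By \eqref{first} and \eqref{riemann},
\[
P_n\le\sum_{k<J}\exp\Big\{\Big(f_k+2\ve-\sum_{j<k}c_j+o(1)\Big)w\Big\}
\le e^{(-q(0)+2\ve+\omega(\ve)+o(1))w}.
\]

\emph{Lower bound.} Redefine $t_0:=\lceil4\ve w/|y_0|\rceil$; we still have
$t_1-t_0\sim n/J$. With probability at least $\pi_1\cdots\pi_{t_0}$, there is a
particle of generation $t_0$ all of whose ancestral steps are at most $y_0$. It
survives, and its position is at most $-4\ve w$. By Lemma \ref{cond}(iii) and the
strong law of large numbers,
\[
\pi_1\cdots\pi_{t_0}=e^{-(c'\ve+o(1))w},\qquad c':=4\bE|\log\pi_1|/|y_0| .
\]
Measure the descendants of this particle relative to its position. Those that stay
in $wG_k$ during each block $k$ survive to time $n$. Apply Lemma \ref{mart} to them,
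with the intervals $wG_k,wH_k$ and with $x_0=0$. By \eqref{moment},
\eqref{riemann} and Lemma \ref{cond}(ii),
\[
\EL^{t_0,0}Z_n^{1+\eta}\le e^{(\eta q(0)+4\ve+o(1))w}.
\]
Since $Z_n$ has mean $1$, H\"older's inequality gives
$\PL^{t_0,0}(Z_n>0)\ge(\EL^{t_0,0}Z_n^{1+\eta})^{-1/\eta}$. With \eqref{count}, this
yields
\[
P_n\ge e^{-(q(0)+c'\ve+4\ve/\eta+o(1))w}.
\]
Let $\ve\to0$ in both bounds. \qed

\pf{Proof of Theorem \ref{T2} (2a)--(2c)}
In each case $P_n$ is nonincreasing, so it remains to solve \eqref{ie}.

(2a) Here $\psi_n(i)=Ai^{1/3}$ and $h(t)=At^{1/3}$, with $A:=\vt a<A_c$. Let $f$ be
the maximal solution of $f'=\gs(h-f)^{-2}$, $f(0)=-1$, in the region $f<h$. Let
$[0,t_*)$ be its domain, and put $q_1:=h-f$. The positive function
$\beta(t):=t^{-1/3}q_1(t)$ satisfies
\[
3t\beta'(t)=A-\beta(t)-\frac{3\gs}{\beta(t)^2}\le A-A_c<0,
\]
which forces $t_*<\infty$. The increasing function $f$ has a limit at $t_*$, and by
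maximality $q_1(t_*-)=0$. Equation \eqref{ie} is invariant under
$q(t)\mapsto\lambda^{-1/3}q(\lambda t)$. Hence $q(t):=t_*^{-1/3}q_1(t_*t)$ meets the
hypotheses of Proposition \ref{rate}.

For uniqueness, let $q$ be any function as in (2a). Near any zero of $q$, the
derivative $h'$ is bounded while $q^{-2}$ is large, so $q$ is strictly decreasing
there. Thus $q$ has only one zero, namely $1$. Rescale $q$ to have initial value
$1$. Uniqueness for the differential equation then identifies it with $q_1$.

(2b) Take $\psi_n(i)=\vt ai^\alpha$, $h=0$ and $q(t)=(3\gs(1-t))^{1/3}$.

(2c) Take $\psi_n(i)=\vt bn^{-2/3}i$ and $h(t)=\vt bt$. Define
$q(t)\in[0,\sqrt{\gs/(\vt b)})$ by
\[
\int_0^{q(t)}\frac{x^2\,dx}{\gs-\vt bx^2}=1-t .
\]
This is possible because the integral diverges at $\sqrt{\gs/(\vt b)}$. Then
$q'=\vt b-\gs q^{-2}$ on $[0,1)$, which gives \eqref{ie}. Taking $t=0$, we find
$3(\gs-\vt bq(0)^2)\le q(0)^3$, that is, $3\gs q(0)^{-2}-q(0)\le3\vt b$. Hence
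$x_b\le q(0)<\sqrt{\gs/(\vt b)}$. \qed

\end{document}
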